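# Coherent strings and symmetric chains in Boolean quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canfield and Mason conjectured that the quotient of a Boolean lattice by any permutation group has a symmetric chain decomposition. Harman, Rosas, Troutman, and Wu asked whether every such quotient at least has a fractional one. We answer their question for every group that acts cyclically on each of its orbits, for every nilpotent group whose orbits have at most seven points, and for every group lying between an iterated wreath product of cyclic groups and its commutator subgroup. The proof uses a linear analog of a chain decomposition that is preserved both by tensor products and by restriction to subgroups. We also obtain ordinary symmetric chain decompositions for subgroups of products of disjoint cycles with cyclic quotient.

## 1. Introduction

This article concerns symmetric chains in quotients of Boolean lattices. Existing constructions are well suited to direct products of groups. Our aim is to treat subgroups of direct products, where the actions on different orbits may be linked in an arbitrary way.

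### 1.1. Classical background

Let $B_n$ be the lattice of subsets of $[n]=\{1,\dots,n\}$. A chain in $B_n$ is *symmetric* if, for some $k$, it consists of one set of each size $k,k+1,\dots,n-k$. De Bruijn, van Ebbenhorst Tengbergen, and Kruyswijk [1] partitioned $B_n$, and more generally any product of chains, into symmetric chains.

For $G\le S_n$, the orbits of $G$ on $B_n$ form a graded poset $B_n/G$. This poset is *Peck*, meaning rank-symmetric, rank-unimodal, and strongly Sperner [10]. Canfield and Mason conjectured that it always has a symmetric chain decomposition; see [3, 4]. Their conjecture includes Stanley's question [9] for the lattice $L(m,n)$ of partitions in a box. Wen [11] recently settled the case $m=6$ of that question.

The conjecture holds when $G$ is generated by one cycle. Griggs, Killian, and Savage [5] proved this for cycles of prime length, and Jordan [8] proved it in general. Hersh and Schilling [7] gave a construction using a cyclic analog of crystal operators. Dhand [2] showed that $Q^n/Z_n$ has a symmetric chain decomposition whenever $Q$ does. Duffus, McKibben-Sanders, and Thayer [3] treated groups generated by powers of disjoint cycles, and Duffus and Thayer [4] treated several families of wreath products.

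### 1.2. Fractional decompositions

A *fractional symmetric chain decomposition* assigns nonnegative masses to the symmetric chains of a poset so that the chains through each element have total mass one. Harman, Rosas, Troutman, and Wu [6] introduced this notion. They showed that it implies the Peck property and is strictly weaker than the existence of an ordinary decomposition. They asked whether every quotient $B_n/G$ has a fractional decomposition [6, §2].

### 1.3. Main results

Our first result concerns groups described by their actions on individual orbits.

**Theorem 1.1.** *Suppose that on each of its orbits, $G\le S_n$ induces either a cyclic group or a $2$-group of degree four. Then $B_n/G$ has a fractional symmetric chain decomposition. In particular, this holds for every nilpotent group whose orbits have at most seven points.*

The cyclic orbits may have any lengths, and there may be any number of them. Thus the theorem covers all subgroups of the groups considered in [3].

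Define *towers* to be the smallest class of permutation groups that contains the symmetric groups and is closed under direct products (acting on disjoint unions) and under $K\mapsto K\wr Z_n$. The Sylow subgroups of symmetric groups are examples.

**Theorem 1.2.** *If $W\le S_n$ is a tower and $[W,W]\le G\le W$, then $B_n/G$ has a fractional symmetric chain decomposition.*

This applies to the Sylow $2$-subgroups of alternating groups, and to the commutator and Frattini subgroups of the Sylow subgroups of $S_n$.

Under a further hypothesis, we obtain cases of the Canfield–Mason conjecture itself.

**Theorem 1.3.** *Let $W\le S_n$ be generated by disjoint cycles, and let $G\le W$. Assume that for each prime $p$, the Sylow $p$-subgroup of $W/G$ is cyclic or has order $p^2$. If $Q$ has a symmetric chain decomposition, then so does $Q^n/G$. In particular, so does $B_n/G$.*

We do not settle the problem of [6] for all groups, or even for all abelian groups. Nor do we show that the decompositions in Theorems 1.1 and 1.2 can always be made integral. Section 5 gives two precise limitations of our method.

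### 1.4. Outline

Section 2 introduces coherent strings and proves their closure properties. Section 3 constructs them for towers and for the dihedral group of order eight, and deduces Theorems 1.1 and 1.2. Section 4 proves Theorem 1.3. Section 5 discusses obstructions and open problems.

## 2. Coherent strings

We replace each element of a chain by a representation, and each covering relation by a coupling of probability measures. All groups and posets are finite.

### 2.1. Basic definitions

Every poset $P$ below carries a strictly increasing *weight* map $\operatorname{wt}:P\to\mathbb Z$. On $B_n$ we set $\operatorname{wt}(x)=2|x|-n$. On the chain $[0,k]=\{0,\dots,k\}$ we set $\operatorname{wt}(i)=2i-k$. Subposets inherit their weights, and weights add in products.

A *symmetric chain* is a sequence $x_0<\dots<x_m$ with $\operatorname{wt}(x_i)=2i-m$. An *SCD* is a partition into symmetric chains; the empty poset has one. The hooks
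$$
(0,j)<(1,j)<\dots<(m-j,j)<(m-j,j+1)<\dots<(m-j,m')
\tag{2.1}
$$
for $0\le j\le\min(m,m')$ form an SCD of $[0,m]\times[0,m']$. Hence a product of posets with SCDs has an SCD [1]. The same hooks describe the tensor product rule for $\mathfrak{sl}_2$-crystals.

A *$W$-poset* is a poset on which a group $W$ acts, preserving order and weight. Write $W_x$ for the stabilizer of $x$. We order $P/W$ by setting $Wx\le Wy$ when $wx\le y$ for some $w\in W$. Symmetric chains of $P$ project to symmetric chains of $P/W$. Conversely, each symmetric chain of $P/W$ lifts to $P$, one element at a time.

For $\mu,\nu:P\to\mathbb R_{\ge0}$, write $\mu\rightsquigarrow\nu$ if there are numbers $\pi(x,y)\ge0$, zero unless $x<y$, such that
$$
\sum_y\pi(x,y)=\mu(x)\qquad\text{and}\qquad\sum_x\pi(x,y)=\nu(y).
$$
Let $\mathbb C[P]$ be the space of functions on $P$, with the norm $\|f\|^2=\sum_x|f(x)|^2$ and its natural $W$-action. We write $|f|^2$ for the function $x\mapsto|f(x)|^2$.

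**Definition 2.1** (Coherent string). A *coherent string* in a $W$-poset $P$ consists of a unitary representation $U$ of $W$ and equivariant linear isometries $\iota_0,\dots,\iota_m:U\to\mathbb C[P]$ such that:

- **(S1)** each function in $\iota_i(U)$ is supported in weight $2i-m$;
- **(S2)** $|\iota_iv|^2\rightsquigarrow|\iota_{i+1}v|^2$ for all $v\in U$ and $0\le i<m$.

We say that $P$ is *coherent* if it has a family of coherent strings $(U_s;\iota_{s,0},\dots,\iota_{s,m_s})$ for which
$$
\mathbb C[P]=\bigoplus_s\bigoplus_{i=0}^{m_s}\iota_{s,i}(U_s)
\tag{2.2}
$$
is an orthogonal decomposition.

A coherent $W$-poset is also coherent for every subgroup of $W$, since (S1) and (S2) do not refer to the group.

**Example 2.2.** Let $\chi:W\to\mathbb C^\times$ be a homomorphism. Suppose $x_0<\dots<x_m$ is a symmetric chain and $\chi$ is trivial on each $W_{x_i}$. Define $f_i$ to vanish outside $Wx_i$ and to satisfy
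$$
f_i(wx_i)=|Wx_i|^{-1/2}\,\overline{\chi(w)}.
$$
Each $f_i$ is a unit vector on which $W$ acts by $\chi$, and $|f_i|^2$ is the uniform probability measure on $Wx_i$. For uniformly random $w\in W$, the law of $(wx_i,wx_{i+1})$ shows that $|f_i|^2\rightsquigarrow|f_{i+1}|^2$. So the maps $\iota_i(z)=zf_i$ form a one-dimensional coherent string.

### 2.2. Quotients

The next proposition connects coherence with fractional decompositions.

**Proposition 2.3.** *If $P$ is a coherent $W$-poset and $G\le W$, then $P/G$ has a fractional SCD.*

*Proof.* Choose strings satisfying (2.2), and choose an orthonormal basis $\mathcal V_s$ of each invariant subspace $U_s^G$. The functions $\iota_{s,i}v$ with $v\in\mathcal V_s$ form an orthonormal basis of $\mathbb C[P]^G$. The normalized indicator functions of the $G$-orbits form another. Computing the diagonal of the orthogonal projection onto $\mathbb C[P]^G$ in both bases gives
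$$
\sum_s\sum_{v\in\mathcal V_s}\sum_{i=0}^{m_s}|(\iota_{s,i}v)(x)|^2=\frac1{|Gx|}
\qquad\text{for all }x\in P.
\tag{2.3}
$$

Fix $s$ and $v\in\mathcal V_s$, and put $\mu_i=|\iota_{s,i}v|^2$. Each $\mu_i$ is a probability measure. By (S2), there are couplings $\pi_i$ of $\mu_i$ and $\mu_{i+1}$ supported on pairs $x<y$.

Consider the Markov chain $X_0,\dots,X_{m_s}$ with initial law $\mu_0$ and transition probabilities $\pi_i(x,y)/\mu_i(x)$. Then $X_i$ has law $\mu_i$. By (S1), every trajectory of positive probability is a symmetric chain of $P$. Projecting these trajectories gives a probability measure $\tau_{s,v}$ on the symmetric chains of $P/G$.

Set $\tau=\sum_{s,v}\tau_{s,v}$. The total mass of the chains through an orbit $O$ is the sum of the left side of (2.3) over $x\in O$. This equals one. ∎

### 2.3. Tensor products

Condition (S2) is imposed on every vector of $U$, rather than on a basis. This is what allows us to handle tensors that are not pure.

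**Proposition 2.4.** *If $P$ is a coherent $W$-poset and $P'$ is a coherent $W'$-poset, then $P\times P'$ is a coherent $(W\times W')$-poset.*

*Proof.* Identify $\mathbb C[P\times P']$ with $\mathbb C[P]\otimes\mathbb C[P']$. Take strings $(U;\iota_0,\dots,\iota_m)$ and $(U';\iota'_0,\dots,\iota'_{m'})$ from the two decompositions. Each hook in (2.1) determines a sequence of equivariant isometries
$$
\iota_i\otimes\iota'_j:U\otimes U'\to\mathbb C[P\times P']
$$
satisfying (S1). As the strings and hooks vary, the images of these maps decompose $\mathbb C[P\times P']$ orthogonally.

It remains to verify (S2). By symmetry, it suffices to consider a step $(i,j)<(i+1,j)$. Let $v=\sum_a u_a\otimes u'_a\in U\otimes U'$. For $y\in P'$, define
$$
v_y=\sum_a(\iota'_ju'_a)(y)\,u_a\in U.
$$
Then $((\iota_h\otimes\iota'_j)v)(x,y)=(\iota_hv_y)(x)$ for every $h$.

Choose a coupling $\pi_y$ that shows $|\iota_iv_y|^2\rightsquigarrow|\iota_{i+1}v_y|^2$. Assign mass $\pi_y(x,x')$ to each pair $((x,y),(x',y))$, and mass zero to all other pairs. This is the required coupling. ∎

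## 3. Twisted quotients

We now construct coherent posets. For abelian groups, it is enough to find SCDs of certain subposets of the quotient.

### 3.1. Abelian groups

**Definition 3.1** (Twisted quotient). For a $W$-poset $P$ and a homomorphism $\chi:W\to\mathbb C^\times$, let
$$
P_\chi=\{Wx\in P/W:\chi\text{ is trivial on }W_x\},
$$
with the order induced from $P/W$.

The condition does not depend on the representative $x$, as $\chi$ is invariant under conjugation.

**Lemma 3.2.** *Suppose $W$ is abelian and $P_\chi$ has an SCD for every character $\chi$ of $W$. Then $P$ is coherent.*

*Proof.* For each $\chi$, lift every chain in an SCD of $P_\chi$ to $P$ and apply Example 2.2. The space of functions on an orbit $Wx$ is the orthogonal sum of one line for each character that is trivial on $W_x$. Our strings use each of these lines exactly once. ∎

### 3.2. Necklaces

Let $Z_n$ act on $Q^n$ by rotation. We need a version of Dhand's theorem [2] that keeps track of stabilizers. The proof adapts his method of cutting a necklace into blocks and recursing.

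Call a chain $O_0<\dots<O_m$ of $Z_n$-orbits *tapered* if the stabilizers $H_i$ of its members satisfy $H_0=H_m$ and, when $m\ge2$,
$$
H_1=\dots=H_{m-1}\subseteq H_0.
$$

**Proposition 3.3.** *If $Q$ has an SCD, then $Q^n/Z_n$ has an SCD all of whose chains are tapered.*

*Proof.* We use induction on $n$. The case $n=1$ is immediate, so assume $n\ge2$.

We first note a reduction. Suppose $Q^n$ is partitioned into subsets that are permuted by $Z_n$. Choose one subset $X$ from each orbit of this action, and let $H\le Z_n$ be its setwise stabilizer. The maps $X/H\to Q^n/Z_n$ are injective and preserve order, weights, and stabilizers. Their images partition $Q^n/Z_n$. It therefore suffices to decompose each $X/H$.

Apply this to the subsets $C_1\times\dots\times C_n$, where the $C_i$ are chains in an SCD of $Q$. If such a subset has stabilizer of order $e$, then it is equivariantly isomorphic to $R^e$, where $R=C_1\times\dots\times C_{n/e}$. The poset $R$ has an SCD, so induction applies when $e<n$. When $e=n$, all the chains $C_i$ coincide.

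We may thus assume that $Q=[0,k]$, and we use a second induction on $k$. The case $k=0$ is trivial, so let $k\ge1$. Define the *cut set* of $x\in[0,k]^n$ by
$$
D(x)=\{i\in\mathbb Z/n\mathbb Z: x_i<k\text{ and }x_{i+1}>0\}.
$$
If $D(x)$ is empty and some $x_i<k$, then $x_{i+1}=0<k$. Repeating this argument shows that all entries vanish. Hence the only words without cuts are $(0,\dots,0)$ and $(k,\dots,k)$.

A nonempty set $D\subseteq\mathbb Z/n\mathbb Z$ divides the cycle into blocks that end at the elements of $D$. We have $D(x)=D$ exactly when the restriction of $x$ to each block has the form
$$
(k,\dots,k,t,0,\dots,0),
$$
with first entry positive and last entry less than $k$. On a block of length $\ell$, there is one such word for each sum $1,\dots,k\ell-1$. These words form a symmetric chain in $[0,k]^\ell$, or the empty set if $k\ell=1$.

Thus $X_D=\{x:D(x)=D\}$ is empty or a product of symmetric chains. If the stabilizer of $D$ has order $e$, then $X_D$ is equivariantly isomorphic to $R^e$, where $R$ is the product of these chains over one period. If $e<n$, we use the induction on $n$. If $e=n$, then $X_D=[1,k-1]^n$, which is empty or covered by the induction on $k$.

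It remains to place the two words without cuts. The one-element cut sets form a single free orbit. They contribute one chain to the quotient, with sums $1,\dots,kn-1$ and trivial stabilizers. Adjoin $(0,\dots,0)$ and $(k,\dots,k)$ to its two ends. The resulting chain is symmetric and tapered. ∎

**Corollary 3.4.** *The SCD in Proposition 3.3 restricts to an SCD of $(Q^n)_\chi$ for every character $\chi$ of $Z_n$.*

*Proof.* The intersection of a tapered chain with $(Q^n)_\chi$ is the whole chain, the chain without its two ends, or the empty set. ∎

**Example 3.5.** For $B_4/Z_4$, the chains are
$$
0000<1000<1100<1110<1111\qquad\text{and}\qquad1010.
$$
Twisting by the character of order two deletes $0000$ and $1111$. Twisting by a character of order four also deletes $1010$.

### 3.3. Towers

Write $B_\Omega$ for the lattice of subsets of $\Omega$.

**Proposition 3.6.** *Let $W$ be a tower acting on $\Omega$. Then $(B_\Omega)_\chi$ has an SCD for every homomorphism $\chi:W\to\mathbb C^\times$. Consequently, $B_\Omega/[W,W]$ is a coherent $W/[W,W]$-poset.*

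*Proof.* We follow the recursive definition of a tower.

Let $W=S_m$. The trivial character gives a symmetric chain. The sign character gives one element of weight zero when $m=2$. It gives the empty poset when $m\ge3$, since every subset is then fixed by a transposition.

For a direct product of groups, each twisted quotient is a product of twisted quotients of the factors. It has an SCD by (2.1).

Now let $W=K\wr Z_n$ act on $P^n$, where $P$ is the Boolean lattice associated to $K$. The $n$ copies of $K$ are conjugate in $W$, so
$$
\chi(k_1,\dots,k_n;z)=\psi(k_1)\cdots\psi(k_n)\,\omega(z)
$$
for some linear characters $\psi$ of $K$ and $\omega$ of $Z_n$.

Fix a set of representatives for $P/K$. Every $W$-orbit contains a word $x$ in these representatives, and the stabilizer of such a word is
$$
(K_{x_1}\times\dots\times K_{x_n})\rtimes(Z_n)_x.
$$
Therefore the isomorphism $P^n/W\cong(P/K)^n/Z_n$ identifies $(P^n)_\chi$ with $((P_\psi)^n)_\omega$. The latter has an SCD by induction and Corollary 3.4.

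Finally, set $N=[W,W]$. The stabilizer of $Nx$ in $W/N$ is $W_xN/N$. So the twisted quotients of the $W/N$-poset $B_\Omega/N$ are the posets just considered, and Lemma 3.2 applies. ∎

*Proof of Theorem 1.2.* Put $N=[W,W]$. Since $B_n/G\cong(B_n/N)/(G/N)$, the result follows from Propositions 3.6 and 2.3. ∎

### 3.4. The dihedral group of order eight

Let $\mathsf D=\langle(12),(34),(13)(24)\rangle$, which is a Sylow $2$-subgroup of $S_4$. To treat arbitrary subgroups of its direct powers, we need a two-dimensional string.

**Proposition 3.7.** *The $\mathsf D$-poset $B_4$ is coherent.*

*Proof.* The orbits on two-element sets are $O=\{12,34\}$ and $O'=\{13,14,23,24\}$. Each other rank is a single orbit.

Let $\psi$ be the character that records whether $12$ and $34$ are interchanged. Let $E$ be the space of functions $f:[4]\to\mathbb C$ with $f(1)=-f(2)$ and $f(3)=-f(4)$. The functions on each orbit decompose as follows, where $\varphi$ is a one-dimensional representation:

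| Orbit | Representation |
|---|---|
| $\{\varnothing\}$ or $\{[4]\}$ | $1$ |
| singletons or triples | $1\oplus\psi\oplus E$ |
| $O$ | $1\oplus\psi$ |
| $O'$ | $1\oplus\varphi\oplus E$ |

Apply Example 2.2 to $\varnothing<1<12<123<1234$ with the trivial character, and to $1<12<123$ with $\psi$. The summands $1$ and $\varphi$ on $O'$ are strings with $m=0$.

Only the three copies of $E$ remain. Define maps supported on the singletons, on $O'$, and on the triples by
$$
(\iota_0f)(\{a\})=f(a),\qquad
(\iota_1f)(\{a,b\})=\frac{f(a)+f(b)}{\sqrt2},\qquad
(\iota_2f)([4]\setminus\{a\})=f(a).
$$
These are equivariant isometries onto the three copies of $E$.

To check (S2), take $f\ne0$ and set $\alpha=|f(1)|^2$, $\beta=|f(3)|^2$, and $\nu=|\iota_1f|^2$. By the parallelogram law, the values of $\nu$ on the two members of $O'$ containing any given point sum to $\alpha+\beta$. For $a\in\{1,2\}$ and $b\in\{3,4\}$, put
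$$
\pi(\{a\},\{a,b\})=\frac{\alpha\,\nu(\{a,b\})}{\alpha+\beta},
\qquad
\pi(\{b\},\{a,b\})=\frac{\beta\,\nu(\{a,b\})}{\alpha+\beta}.
$$
This shows that $|\iota_0f|^2\rightsquigarrow\nu$. Complementation reverses the order, preserves $\nu$, and carries $|\iota_0f|^2$ to $|\iota_2f|^2$. Hence $\nu\rightsquigarrow|\iota_2f|^2$ as well. ∎

*Proof of Theorem 1.1.* Let $\Omega_1,\dots,\Omega_r$ be the orbits of $G$. If $G$ induces a cyclic group on $\Omega_j$, call this group $W_j$. It is generated by one cycle, so it is an abelian tower. Otherwise, let $W_j$ be a conjugate of $\mathsf D$ containing the induced group.

Each $B_{\Omega_j}$ is a coherent $W_j$-poset by Proposition 3.6 or 3.7. By Proposition 2.4, the poset $B_n=\prod_jB_{\Omega_j}$ is coherent for $\prod_jW_j$. This group contains $G$, so Proposition 2.3 gives the first assertion.

A transitive nilpotent group is the direct product of its Sylow subgroups, acting on a product of sets of prime power size. In degree at most seven, it is therefore cyclic or a $2$-group of degree four. This proves the second assertion. ∎

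## 4. Integral decompositions

Example 2.2 spreads each chain uniformly over its translates. We now show that one can sometimes select a single translate for each character.

### 4.1. Selectors

Let $A$ be a finite abelian group with character group $\widehat A$. For $H\le A$, let $H^\perp\le\widehat A$ consist of the characters that are trivial on $H$.

**Definition 4.1** (Selector). A *selector* for $A$ is a map $\theta:\widehat A\to A$ such that, for every $H\le A$, the map $\chi\mapsto\theta(\chi)H$ is a bijection $H^\perp\to A/H$.

**Lemma 4.2.** *If each Sylow $p$-subgroup of $A$ is cyclic or has order $p^2$, then $A$ has a selector.*

*Proof.* Every subgroup of $A$ is the product of its Sylow subgroups. A product of selectors for the Sylow subgroups is therefore a selector, and we may assume that $A$ is a $p$-group.

Suppose $A=\mathbb Z/p^e\mathbb Z$. The groups $(p^iA)^\perp$ are nested and have orders $p^i$. Choose a bijection $\theta$ that maps each $(p^iA)^\perp$ onto $\{0,\dots,p^i-1\}$. This is a selector.

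Suppose instead that $A\cong\mathbb F_p^2$. Identify $\widehat A$ with $\mathbb F_p^2$ and $A$ with its dual space. Choose an irreducible polynomial $z^2+uz+v$ over $\mathbb F_p$, and set
$$
b(c,d)=c_1d_1+uc_1d_2+vc_2d_2.
$$
Then $b(c,c)\ne0$ whenever $c\ne0$, so $b$ is nondegenerate on every subspace. Since $A/H$ is dual to $H^\perp$, the map $\theta(c)=b(c,\cdot)$ is a selector. ∎

### 4.2. Selecting translates

The argument uses the fact that Corollary 3.4 provides one decomposition that works for all characters at once.

*Proof of Theorem 1.3.* Count fixed points as cycles of length one, and write
$$
W=\prod_jZ_{n_j},\qquad P=Q^n=\prod_jQ^{n_j}.
$$
For each $j$, lift every chain from Proposition 3.3 to $Q^{n_j}$, and let $T_j$ be the union of the lifts. Then $T=\prod_jT_j$ meets each $W$-orbit exactly once.

For a character $\chi=(\chi_j)$ of $W$, define
$$
T(\chi)=\{t\in T:\chi\text{ is trivial on }W_t\}=\prod_jT_j(\chi_j).
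$$
Each $T_j(\chi_j)$ is a disjoint union of symmetric chains by Corollary 3.4. Thus $T(\chi)$ has an SCD as a subposet of $P$.

Let $A=W/G$, and choose a selector $\theta$ using Lemma 4.2. Regard characters of $A$ as characters of $W$. The group $A$ acts on $P/G$, so we may define
$$
\Theta:\bigsqcup_{\chi\in\widehat A}T(\chi)\longrightarrow P/G,
\qquad(\chi,t)\longmapsto\theta(\chi)\cdot Gt.
$$
This map preserves weights and the order within each $T(\chi)$.

Fix $t\in T$, and let $H_t$ be the image of $W_t$ in $A$. The $G$-orbits inside $Wt$ are the elements $a\cdot Gt$, indexed by $A/H_t$. Moreover, $t\in T(\chi)$ exactly when $\chi\in H_t^\perp$. By the definition of a selector, each of these $G$-orbits is the image of exactly one pair $(\chi,t)$.

Hence $\Theta$ is a bijection. The images of the SCDs of the posets $T(\chi)$ form an SCD of $P/G$. Taking $Q=[0,1]$ gives the statement for $B_n/G$. ∎

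**Example 4.3.** Let $\sigma_1,\dots,\sigma_r$ be disjoint cycles whose lengths are divisible by $d$. Theorem 1.3 applies to
$$
G=\{\sigma_1^{a_1}\cdots\sigma_r^{a_r}:a_1+\dots+a_r\equiv0\pmod d\}.
$$
For $\sigma_1=(1234)$, $\sigma_2=(56)$, and $d=2$, the two sets $T(\chi)$ have $6\cdot3$ and $4\cdot1$ elements by Example 3.5. This agrees with Burnside's count $(64+4+16+4)/4=22$.

## 5. Obstructions

### 5.1. Noncoherent actions

Coherence cannot establish the fractional statement for all groups at once, because it fails for $S_3$.

**Proposition 5.1.** *The $S_3$-poset $B_3$ is not coherent.*

*Proof.* A coherent string splits orthogonally into strings with irreducible $U$. The standard representation of $S_3$ occurs once on singletons, once on pairs, and nowhere else. These two copies would therefore form a string, whose maps are determined up to scalars of modulus one.

The vector $(2,-1,-1)$ gives masses $4,1,1$ on $\{1\},\{2\},\{3\}$, and the same masses on their respective complements. The pairs containing $1$ have total mass $2$, whereas $\{1\}$ has mass $4$. So (S2) fails. ∎

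### 5.2. Groups without selectors

The argument of Section 4 also has a limited range.

**Proposition 5.2.** *The group $\mathbb F_2^4$ has no selector.*

*Proof.* Let $V=\mathbb F_2^4$, and suppose $\theta:V\to V^*$ is a selector. After a translation, we may assume $\theta(0)=0$. The condition on lines gives $\theta(a)(a)=1$ for $a\ne0$.

On a plane, the functionals attached to the three nonzero vectors are nonzero and distinct. Their kernels define a permutation of these vectors with no fixed point, which must be a $3$-cycle. It follows that
$$
F(a,b)=\theta(a)(b)+\theta(b)(a)
$$
equals $1$ exactly when $a$ and $b$ are linearly independent.

Choose complementary planes $H,H'\subset V$. The sum of $F$ over $H\times H'$ is then $9=1$ in $\mathbb F_2$. But every linear functional sums to zero over a plane, so the same sum is $0$. ∎

### 5.3. Open problems

By Lemma 3.2 and Propositions 2.3 and 2.4, a positive solution to the following problem would extend Theorem 1.1 to all abelian groups.

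**Problem 5.3.** Let a noncyclic abelian group $A$ act on $B_A$ by translation. Does every twisted quotient $(B_A)_\chi$ have an SCD?

Proposition 3.7 suggests a second question. An affirmative answer would give fractional SCDs for all permutation groups of prime power order.

**Problem 5.4.** Is $B_n$ coherent for every Sylow subgroup of $S_n$?

## References

1. N. G. de Bruijn, C. van Ebbenhorst Tengbergen, and D. Kruyswijk, *On the set of divisors of a number*, Nieuw Arch. Wiskunde 23 (1951), 191–193.
2. V. Dhand, *Symmetric chain decomposition of necklace posets*, Electron. J. Combin. 19 (2012), P26; arXiv:1104.4147.
3. D. Duffus, J. McKibben-Sanders, and K. Thayer, *Some quotients of the Boolean lattice are symmetric chain orders*, arXiv:1107.1098.
4. D. Duffus and K. Thayer, *Symmetric chain decompositions of quotients of chain products by wreath products*, arXiv:1209.2579.
5. J. Griggs, C. E. Killian, and C. D. Savage, *Venn diagrams and symmetric chain decompositions in the Boolean lattice*, Electron. J. Combin. 11 (2004), R2.
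6. N. Harman, R. Rosas, C. Troutman III, and C. Wu, *Strong $\mathfrak{sl}_2$ actions and symmetric chain decompositions*, arXiv:2610.24148.
7. P. Hersh and A. Schilling, *Symmetric chain decomposition for cyclic quotients of Boolean algebras and relation to cyclic crystals*, Int. Math. Res. Not. (2013); arXiv:1107.4073.
8. K. K. Jordan, *The necklace poset is a symmetric chain order*, J. Combin. Theory Ser. A 117 (2010), 625–641.
9. R. P. Stanley, *Weyl groups, the hard Lefschetz theorem, and the Sperner property*, SIAM J. Algebraic Discrete Methods 1 (1980), 168–184.
10. R. P. Stanley, *Quotients of Peck posets*, Order 1 (1984), 29–34.
11. X. Wen, *A symmetric chain decomposition of $L(6,n)$*, arXiv:2604.23042.
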